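# An elementary proof of the $L_p$ Poincaré inequality for Gaussian group measure spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zeng proved an $L_p$ Poincaré inequality with constant $C\sqrt p$ on the crossed product $L_\infty(\mathbb R^d,\gamma)\rtimes G$. We deduce it from an inequality between two real numbers, Hölder's inequality, and the convexity of the variance. No Khintchine, martingale or log-Sobolev inequality is used, and no computation involves the group. The proof covers all real $p\ge2$ and gives the constant $\sqrt{\max\{2,p-1\}}$. It also yields a stronger, uncentered inequality whose constant is optimal for every $p>2$.

## 1. The theorem

Let $G$ be a countable discrete group with an orthogonal representation on a real Hilbert space of dimension $d\in\mathbb N\cup\{\infty\}$. Let $\gamma$ be the standard Gaussian measure on $\mathbb R^d$, with the induced action of $G$. Put
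$$M=L_\infty(\mathbb R^d,\gamma)\rtimes G\ \subset\ L_\infty(\mathbb R^d,\gamma)\,\overline\otimes\,B(\ell_2(G)).$$
Let $\tau$ be the canonical tracial state, $\|f\|_p=\tau(|f|^p)^{1/p}$, and $E$ the conditional expectation onto the group von Neumann algebra $\mathcal L(G)$.

Through the inclusion above, elements of $M$ are bounded, weakly measurable, operator-valued functions on $\mathbb R^d$. Elements of $\mathcal L(G)$ are constant functions. The Ornstein–Uhlenbeck semigroup acts on $M$ by Mehler's formula
$$T_tf(x)=\mathbb E\,f\big(e^{-t}x+\sqrt{1-e^{-2t}}\,Y\big),\qquad Y\sim\gamma .$$
Each $T_t$ is positive and unital. On $L_2(M)=L_2(\gamma)\otimes\ell_2(G)$ it is the scalar semigroup tensored with the identity. Hence $T_t=e^{-tA}$ with $A\ge0$ self-adjoint, $\tau(a\,T_tb)=\tau(b\,T_ta)$, and $T_tf\to Ef$ in $L_2$ as $t\to\infty$. As usual, $(T_t)$ extends to a strongly continuous contraction semigroup on $L_q(M)$ for $1\le q<\infty$.

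Define the variance and the gradient form by
$$V_s(f)=T_s(f^*f)-(T_sf)^*T_sf,\qquad \Gamma(f)=\lim_{s\downarrow0}\frac{V_s(f)}{2s}\quad\text{in }L_1(M). \tag{1}$$
This agrees with the formula $\Gamma(f,f)=\frac12[A(f^*)f+f^*Af-A(f^*f)]$ of [15] whenever that formula makes sense, that is, whenever $f\in M$ and $f^*f$ lie in the domain of the generator on $L_1(M)$. Indeed,
$$V_s(f)=(f-T_sf)^*T_sf+f^*(f-T_sf)-\big(f^*f-T_s(f^*f)\big),$$
and $T_sf\to f$ in $L_2$ while staying bounded in $M$. As in [15], we set $\|\Gamma(f)\|_{p/2}=\infty$ if $\Gamma(f)$ is undefined.

**Theorem.** *Let $2\le p<\infty$ and $c_p=\max\{2,p-1\}$. For every $f\in M$,*
$$\|f\|_p^2\le\|Ef\|_p^2+c_p\max\big\{\|\Gamma(f)\|_{p/2},\ \|\Gamma(f^*)\|_{p/2}\big\}. \tag{2}$$
*In particular,*
$$\|f-Ef\|_p\le\sqrt{c_p}\,\max\big\{\|\Gamma(f)^{1/2}\|_p,\ \|\Gamma(f^*)^{1/2}\|_p\big\}. \tag{3}$$

Since $c_p\le p$, inequality (3) is Zeng's main theorem [15, Theorem 1.1], with $C=1$.

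## 2. Earlier proofs, and what is new

Three earlier approaches give the order $\sqrt p$ in this setting or in its matrix analogue.

- **Zeng [15]** uses Pisier's rotation argument to reduce (3) to the Khintchine inequality for crossed products of Junge, Mei and Parcet [8]. The order $\sqrt p$ in that inequality comes from Junge and Zeng's work on the noncommutative Rosenthal inequality [10]. These cited results carry the main estimate.
- **Huang and Tropp [7]** give a semigroup proof for matrix-valued functions, with constant $\sqrt{p-1}$ for $p=2$ and $p\ge3$. They bound a bilinear expression in $f$ and $T_tf$ by a chain rule inequality, which rests on a mean value trace inequality for three matrices. Their theorem does not cover infinite $G$, where $\tau$ is not the restriction of a multiple of $\gamma\otimes\mathrm{Tr}$.
- **Gao, Junge, Xu and Zhang [6]** obtain the constant $2\sqrt{2p/\alpha}$ for every symmetric quantum Markov semigroup with modified log-Sobolev constant $\alpha$. They derive Beckner inequalities, prove a weighted Cauchy–Schwarz inequality in a Hilbert bimodule, and integrate along the semigroup. To reach (3) this way one also needs the modified log-Sobolev inequality on $M$.

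In related work, Junge and Zeng [11] treat group cocycles by decoupling and Rosenthal's inequality. Junge and Wang [9] obtain the order $p$ from a spectral gap. Arhancet [2] derives Poincaré inequalities from a spectral gap and an assumed reverse Riesz estimate.

**The contribution of this paper is the proof in Section 3.** It bounds the decrease of $\|T_tf\|_p^2$ over a short time. This requires the spectral decomposition of only one operator, $T_tf$, so the estimate reduces to one about real numbers. None of the auxiliary results above is needed, nor is any substitute for them. We take no derivative in the space variable and no derivative of the functional calculus. Thus infinite $d$, infinite $G$ and non-smooth $f$ need no separate treatment. To my knowledge, inequality (2) on $M$ and the optimality of its constant are also new.

The individual devices are classical. Interpolation along a semigroup is the method of Bakry and Émery [3]. Tracking the $L_p$ norm step by step is familiar from martingale moment inequalities; see Rio [14] and, for matrices, Maître [13]. The symmetric weights in Lemma 1 come from the theory of noncommutative Dirichlet forms; see [1, 5]. Symmetrization followed by a scalar mean value inequality is the exchangeable pairs argument, as in [12]. Lemma 2 is a finite-time form of the usual gradient estimate, proved by the convexity step of the Efron–Stein inequality.

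## 3. The proof

Put $r=p-2$, with the convention $|0|^0=1$. For real $a,b$,
$$\big(|a|^ra-|b|^rb\big)(a-b)\le\frac{c_p}2\big(|a|^r+|b|^r\big)(a-b)^2. \tag{4}$$
For $r\ge1$, this is the trapezoid bound for the integral of the convex function $(r+1)|z|^r$ between $a$ and $b$. For $0\le r\le1$, the right side minus the left side equals $(a-b)(a|b|^r-b|a|^r)$. This is nonnegative because $z\mapsto z/|z|^r$ is nondecreasing on $\mathbb R\setminus\{0\}$; the case $ab=0$ follows by continuity.

**Lemma 1.** *For every $u=u^*\in M$ there is $w\in M_+$ with $\|w\|_{p/(p-2)}\le1$ such that, for all $s>0$,*
$$\|u\|_p^2-\|T_su\|_p^2\le c_p\,\tau\big(wV_s(u)\big)+c_p\,\tau\big(w(u-T_su)^2\big).$$

*Proof.* Write $T=T_s$. By homogeneity we may assume $\|u\|_p=1$. Take $w=|u|^{p-2}$, so that $\|w\|_{p/(p-2)}=\|wu\|_{p/(p-1)}=\tau(wu^2)=1$. By Hölder's inequality,
$$1-\|Tu\|_p^2\le2\big(1-\|Tu\|_p\big)\le2\tau\big(wu(u-Tu)\big).$$
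Since $w$ commutes with $u$, it remains to show that
$$2\tau\big(wu(u-Tu)\big)\le c_p\,\tau\big(w[u^2-2u\,Tu+T(u^2)]\big). \tag{5}$$

Both sides of (5) are norm-continuous in $u$. So we may assume $u=\sum_ia_ie_i$, where the $e_i$ are finitely many projections with sum $1$. Put $w_i=|a_i|^{p-2}$ and $m_{ij}=\tau(e_i\,Te_j)$. Then $m_{ij}=m_{ji}\ge0$ and $\sum_jm_{ij}=\tau(e_i)$. Using symmetry, then (4), then symmetry again,
$$
\begin{aligned}
2\sum_{i,j}m_{ij}\,w_ia_i(a_i-a_j)&=\sum_{i,j}m_{ij}(w_ia_i-w_ja_j)(a_i-a_j)\\
&\le\frac{c_p}2\sum_{i,j}m_{ij}(w_i+w_j)(a_i-a_j)^2=c_p\sum_{i,j}m_{ij}\,w_i(a_i-a_j)^2 .
\end{aligned}
$$
The first and last expressions are the two sides of (5). ∎

**Lemma 2.** *Let $s,t>0$, and define $h\in(0,s)$ by $1-e^{-2h}=e^{-2t}(1-e^{-2s})$. For $f=f^*\in M$,*
$$V_s(T_tf)\le T_{t+s-h}V_h(f).$$

*Proof.* Let $Y,Z$ be independent with law $\gamma$, and put
$$\Phi=f\big(e^{-t-s}x+\sqrt{1-e^{-2h}}\,Y+\sqrt{1-e^{-2t}}\,Z\big),\qquad \Psi=\Phi-\mathbb E_Y\Phi .$$
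With $k=t+s-h$, the argument of $f$ can be written in two ways:
$$e^{-t}\big(e^{-s}x+\sqrt{1-e^{-2s}}\,Y\big)+\sqrt{1-e^{-2t}}\,Z
=e^{-h}\big(e^{-k}x+\sqrt{1-e^{-2k}}\,Z\big)+\sqrt{1-e^{-2h}}\,Y.$$
So Mehler's formula gives, for almost every $x$,
$$V_s(T_tf)(x)=\mathbb E_Y\big[(\mathbb E_Z\Psi)^2\big],\qquad T_kV_h(f)(x)=\mathbb E_Y\mathbb E_Z\big[\Psi^2\big].$$
The second minus the first is $\mathbb E\big[(\Psi-\mathbb E_Z\Psi)^2\big]\ge0$. ∎

**Proof of the Theorem.** First let $f=f^*$, and assume $K=c_p\|\Gamma(f)\|_{p/2}<\infty$. Put $N(t)=\|T_tf\|_p^2$ and $N(\infty)=\|Ef\|_p^2$. The function $N$ is continuous on $[0,\infty]$, because $T_tf$ is continuous in $L_2$ and bounded in $M$.

Fix $t>0$, and let $w$ be given by Lemma 1 for $u=T_tf$. Since $u$ lies in the domain of $A$, we have $\|u-T_su\|_2=O(s)$. The two lemmas give
$$N(t)-N(t+s)\le c_p\,\tau\big(w\,T_{t+s-h}V_h(f)\big)+O(s^2).$$
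As $s\downarrow0$, we have $h/s\to e^{-2t}$ and $V_h(f)/2h\to\Gamma(f)$ in $L_1$. Hence, by Hölder's inequality,
$$\limsup_{s\downarrow0}\frac{N(t)-N(t+s)}s\le2c_pe^{-2t}\,\tau\big(w\,T_t\Gamma(f)\big)\le2Ke^{-2t}.$$
The continuous function $N(t)-Ke^{-2t}$ thus has nonnegative lower right derivative at every $t>0$, so it is nondecreasing. Therefore $N(0)-K\le N(\infty)$, which is (2).

The same argument applies verbatim to $M_2(M)$, with its normalized trace and with $T_t$ and $E$ acting entrywise. For general $f\in M$, apply it to
$$F=\begin{pmatrix}0&f\\ f^*&0\end{pmatrix},\qquad\text{for which}\qquad \Gamma(F)=\begin{pmatrix}\Gamma(f^*)&0\\0&\Gamma(f)\end{pmatrix}.$$
Since $\|F\|_p=\|f\|_p$ and $\|EF\|_p=\|Ef\|_p$, we obtain (2).

Finally, subtracting a constant function does not change a variance. So (2) applied to $f-Ef$ gives (3). ∎

## 4. Complements

The proof above does not depend on this section.

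### 4.1. Unbounded elements

Zeng remarks that (3) extends to unbounded $f$. Here is a precise version.

**Proposition 3.** *The limit (1) exists for every $f\in\operatorname{dom}A^{1/2}\subset L_2(M)$, and it is continuous in $f$ for the graph norm. Every such $f$ satisfies (3), and it satisfies (2) if $f\in L_p(M)$.*

*Proof.* The map $Q_s=V_s/2s$ is a positive $L_1$-valued quadratic form on $L_2(M)$. By the spectral theorem, $\tau Q_s(f)\le\|A^{1/2}f\|_2^2$. Positivity gives, for $\varepsilon>0$,
$$\pm\big(Q_s(f+g)-Q_s(f)\big)\le\varepsilon Q_s(f)+(1+\varepsilon^{-1})Q_s(g).$$
Since $\pm a\le b$ implies $\|a\|_1\le\tau(b)$, the maps $Q_s$ are equicontinuous on $\operatorname{dom}A^{1/2}$.

Consider the span of the elements $e^{i\langle\xi,\cdot\rangle}\lambda(g)$, with $\xi\in\ell_2(d)$ and $g\in G$. It is a $*$-algebra contained in $\operatorname{dom}A$, so $Q_s$ converges on it. It is dense and $T_t$-invariant, so it is a core for $A$, and hence for $A^{1/2}$. This proves the first assertion.

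For the inequalities we may assume $f=f^*$, by passing to $M_2(M)$. Put $D_s(f)=V_s(f)+|f-T_sf|^2$. On $\operatorname{dom}A^{1/2}$ we have $\|f-T_sf\|_2^2=o(s)$, so $D_s(f)/2s\to\Gamma(f)$ as well. For bounded $f$,
$$D_s(f)(x)=\mathbb E\,|f(x')-f(x)|^2,\qquad x'=e^{-s}x+\sqrt{1-e^{-2s}}\,Y.$$

For a nonzero integer $n$, let $R_n=(1+if/n)^{-1}$ and $f_n=fR_n\in M$. When $f$ is bounded, the resolvent identity
$$f_n(x')-f_n(x)=R_n(x')\big(f(x')-f(x)\big)R_n(x)$$
and $\|R_n\|\le1$ give $D_s(f_n)\le R_n^*D_s(f)R_n$. This inequality extends to unbounded $f$: the truncations $\max\{-m,\min\{f,m\}\}$ converge to $f$ in $L_2$, and their resolvents converge in norm.

Since $\tau D_s(f_n)=2\langle f_n,f_n-T_sf_n\rangle$, taking traces shows that $f_n\in\operatorname{dom}A^{1/2}$. Dividing by $2s$ and letting $s\downarrow0$ then gives $\|\Gamma(f_n)\|_{p/2}\le\|\Gamma(f)\|_{p/2}$. The same holds for $f_n^*=f_{-n}$.

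Apply the Theorem to $f_n$ and let $n\to\infty$. We have $f_n\to f$ in $L_2$, and the $L_p$ norm is lower semicontinuous on $L_2$, so (3) follows. If $f\in L_p$, then $f_n\to f$ in $L_p$, so (2) follows. ∎

### 4.2. Optimality

**Proposition 4.** *For each $p>2$, $c_p$ is the smallest constant for which (2) holds for all groups and representations.*

*Proof.* Suppose (2) holds with a constant $c$. The proof of Proposition 3 preserves the constant, so we may test it on unbounded functions.

For the scalar function $f=1+\varepsilon x_1$ we have $\|f\|_p^2=1+(p-1)\varepsilon^2+o(\varepsilon^2)$ and $\Gamma(f)=\varepsilon^2$. Hence $c\ge p-1$.

Next let the symmetric group $G=S_{n+2}$ act trivially on $\mathbb R^n$. Then $\mathcal L(G)$ has a direct summand $M_{n+1}(\mathbb C)$, with matrix units $(e_{jk})_{j,k=0}^n$. Inequality (2) is unchanged when the trace is rescaled, so we use the ordinary trace on this summand. Take
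$$f(x)=e_{00}+\varepsilon\sum_{k=1}^nx_k(e_{0k}+e_{k0}).$$
Its nonzero eigenvalues are $\frac12\big(1\pm\sqrt{1+4\varepsilon^2|x|^2}\big)$, so $\|f\|_p^2=1+2n\varepsilon^2+o(\varepsilon^2)$. Also $Ef=e_{00}$ and $\Gamma(f)=\varepsilon^2\big(ne_{00}+\sum_{k=1}^ne_{kk}\big)$. Therefore
$$c\ge\frac{2n}{(n^{p/2}+n)^{2/p}},$$
and the right side tends to $2$ as $n\to\infty$. ∎

This concerns (2) only. We do not claim that the numerical constant in (3) is optimal.

### 4.3. The transportation inequality

For completeness we derive Zeng's other theorem [15, Theorem 1.3]. This is the argument of Bobkov and Götze [4], and we claim no novelty for it.

Let $(\mathcal N,\tau)$ be a von Neumann algebra with a faithful normal tracial state and a symmetric quantum Markov semigroup. Let $E$ be the expectation onto the fixed-point algebra. Call $f=f^*\in\mathcal N$ *admissible* if $\tau e^{\Gamma(f)}\le2$; this is Zeng's Orlicz norm condition. Assume that one of the following holds for all admissible $f$ with $Ef=0$:

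(a) $\|f\|_p\le C\sqrt p\,\|\Gamma(f)^{1/2}\|_p$ for all $p\ge2$;

(b) $\tau e^f\le\tau e^{c\Gamma(f)}$.

*Then, for every admissible $f$ and every $\rho\ge0$ with $\tau(\rho)=1$ and $H=\tau(\rho\ln\rho)<\infty$,*
$$|\tau(f\rho)-\tau(fE\rho)|\le C'\max\{\sqrt H,H\},$$
*where $C'$ depends only on $C$ or $c$.*

*Proof.* Replacing $f$ by $f-Ef$, we may assume $Ef=0$, and we must bound $|\tau(f\rho)|$. We first show that $\tau e^{\theta f}\le1+B\theta^2$ for $|\theta|\le\theta_0$, with constants $B,\theta_0>0$.

In case (a), $\tau(\Gamma(f)^k)\le k!$ gives $\tau(f^{2k})\le(2C^2k)^kk!\le(2C^2)^k(2k)!$. Since $e^y\le1+y+2(\cosh y-1)$, we may take $B=8C^2$ and $\theta_0=1/(2C)$. In case (b), use $e^{c\theta^2y}\le1+c\theta^2(e^y-1)$ for $c\theta^2\le1$. This gives $B=c$ and $\theta_0=\min\{1,c^{-1/2}\}$.

Now sum Young's inequality $ab\le a\ln a-a+e^b$ against the nonnegative weights $\tau(e_ie_j')$, where $e_i$ and $e_j'$ are the spectral projections of $\rho$ and $\theta f$. For finite spectra, and then in general by spectral approximation, we get
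$$\theta\,\tau(f\rho)\le H-1+\tau e^{\theta f}\le H+B\theta^2 .$$
Take $\theta=\pm\min\{\theta_0,\sqrt H\}$, or let $\theta\to0$ if $H=0$. ∎

## References

1. S. Albeverio and R. Høegh-Krohn, *Dirichlet forms and Markov semigroups on C\*-algebras*, Comm. Math. Phys. 56 (1977).
2. C. Arhancet, *A reverse Riesz estimate combined with a spectral gap implies a Poincaré inequality*, arXiv:2607.08322.
3. D. Bakry and M. Émery, *Diffusions hypercontractives*, Séminaire de Probabilités XIX, Lecture Notes in Math. 1123 (1985).
4. S. G. Bobkov and F. Götze, *Exponential integrability and transportation cost related to logarithmic Sobolev inequalities*, J. Funct. Anal. 163 (1999).
5. R. Carbone, *Logarithmic Sobolev inequalities and exponential entropy decay in non-commutative algebras*, arXiv:1402.6948.
6. L. Gao, M. Junge, Z. Xu and H. Zhang, *Noncommutative $L_p$-Poincaré inequalities*, arXiv:2610.25277.
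7. D. Huang and J. A. Tropp, *Nonlinear matrix concentration via semigroup methods*, arXiv:2006.16562.
8. M. Junge, T. Mei and J. Parcet, *Smooth Fourier multipliers on group von Neumann algebras*, arXiv:1010.5320.
9. M. Junge and J. Wang, *Generalized Poincaré inequality for quantum Markov semigroups*, arXiv:2601.06005.
10. M. Junge and Q. Zeng, *Noncommutative Bennett and Rosenthal inequalities*, arXiv:1111.1027.
11. M. Junge and Q. Zeng, *Subgaussian 1-cocycles on discrete groups*, arXiv:1311.5098.
12. L. Mackey, M. I. Jordan, R. Y. Chen, B. Farrell and J. A. Tropp, *Matrix concentration inequalities via the method of exchangeable pairs*, arXiv:1201.6002.
13. T. Maître, *A matrix Burkholder–Davis–Gundy inequality*, arXiv:2505.07389.
14. E. Rio, *Moment inequalities for sums of dependent random variables under projective conditions*, J. Theoret. Probab. 22 (2009).
15. Q. Zeng, *Poincaré type inequalities for group measure spaces and related transportation cost inequalities*, arXiv:1306.6099.
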